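\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Desertification of Spotted Vegetation by Front Propagation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Whether a dryland loses its last vegetation all at once or through the slow growth of bare areas matters for how that loss can be detected and stopped.
Numerical studies have led to the view that spotted vegetation can only collapse abruptly, and that bare soil cannot invade it in reaction--diffusion models.
We prove that this is false in the one-dimensional simplified Gilad model, for which it was proposed.
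On an open set of parameters, stable bare soil coexists with a spectrally stable periodic pattern of isolated, large-amplitude spots, and every sufficiently wide clearing in the pattern grows forever.
The clearing is bounded by fronts of bounded width, whose speed we determine to leading order.
The regime combines slow soil water with a weak Allee effect in an explicit range.
All spatial eigenvalues of bare soil are real, so this property does not exclude gradual desertification.
\end{abstract}

\section{Introduction}

Water-limited ecosystems can often exist in a vegetated and in a barren state under the same rainfall, and desertification is the passage from the first to the second.
The vegetated state is often far from uniform.
Feedbacks between plant growth and water transport break it into gaps, stripes and, at the lowest rainfall, spots separated by bare ground \cite{Rietkerk02,Gilad04,Gilad07}.
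Such patterns are widely expected to make the ecosystem more resilient \cite{Rietkerk21}.

A transition between stable states need not be global.
If one state invades the other, a local disturbance can start a transition that proceeds gradually, by front propagation.
Bel et al.\ described this scenario for patterned vegetation in a minimal model \cite{Bel12}.
In more detailed models, however, Zelnik et al.\ found no fronts of bare soil invading a pattern \cite{Zelnik13}.
Zelnik, Uecker, Feudel and Meron \cite{ZUFM} then studied the Lefever--Lejeune model and a simplified Gilad (SG) model by numerical continuation.
They traced the absence of such fronts to a breakdown of homoclinic snaking, which they tied to the real spatial eigenvalues of bare soil.
They concluded that the step from spots to bare soil must be abrupt in both models, and in reaction--diffusion models of drylands in general.

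Later studies have found related fronts of other kinds.
Bare soil can invade \emph{uniform} vegetation, and instabilities of that front can reverse the process \cite{FOTM19}.
Continuation studies have mapped the localized states that occur when bare soil, uniform vegetation and patterns coexist \cite{ZGKM18,ASPR}.
Ja\"ibi et al.\ \cite{Jaibi20} constructed connections from bare soil to periodic waves in a two-component reduction of the Gilad model.
Those waves oscillate about a vegetated state without bare gaps, and their stability was left open.
Pinto-Ramos and Martinez-Garcia \cite{PRMG} found numerically that bare soil invades patterns when the environment is anisotropic, and did not observe this in the isotropic case.
General theory also provides modulated fronts that move into Turing patterns of small amplitude \cite{SS01a}.
None of these works shows the invasion of a stable pattern of separate spots on flat, isotropic terrain.

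In this paper we prove that such an invasion occurs in the SG model, in the one-dimensional setting of \cite{ZUFM}.
We first construct a periodic pattern of widely separated spots and show that it is spectrally stable (Proposition~\ref{prop}).
We then show that a wide clearing in this pattern expands for all time (Theorem~\ref{main}).
Both results concern the full three-component model.

\section{Bistability, fronts and slow soil water}

We begin with an informal account of the mechanism.
The usual argument against a desertification front compares a spot at the edge of a pattern with a spot inside it.
The edge spot collects water from a larger bare area, and this gain is taken to outweigh the loss of facilitation by its neighbor \cite{ZUFM}.

This comparison assumes that the soil water has had time to adjust.
When a spot dies, its neighbor stops receiving seeds at once, whereas the extra water accumulates at the turnover rate of the soil reservoir.
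If that rate is small, the front moves through an almost frozen, periodic landscape of soil water.
With an Allee effect, the biomass is bistable in this landscape, and either state may invade.
Fronts that outrun a slow inhibitor are familiar for uniform states of FitzHugh--Nagumo systems \cite{HM94}, and bistable fronts in a \emph{prescribed} periodic medium are well understood in the homogenization limit \cite{DHZ17}.
We use both ideas.

Two difficulties remain.
Slow negative feedback tends to destabilize spots through oscillations, so we must show that the pattern is still stable.
Moreover, the soil water does not stay frozen for all time, and behind the front it changes by an amount of order one.

\section{Model}

The SG model for biomass $b$, soil water $w$ and surface water $h$ reads \cite{ZUFM}
\begin{align*}
b_t&=\nu wb(1+\eta b)^2(1-b/\kappa)-b+b_{xx},\\
w_t&=\alpha\tfrac{b+qf}{b+q}h-\nu w(1-\rho b/\kappa)-\nu wb(1+\eta b)^2+\delta_w w_{xx},\\
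h_t&=p-\alpha\tfrac{b+qf}{b+q}h+\delta_h(h^2)_{xx}.
\end{align*}
Here $p$ is the precipitation, $\eta$ the root-to-shoot ratio, $\kappa$ the maximal biomass and $\rho$ the strength of shading, while $\alpha,q,f$ describe infiltration.
Renaming $\nu w$ as $w$ and $\alpha fh$ as $h$ gives the equivalent system
\begin{subequations}\label{SG}
\begin{align}
b_t&=b_{xx}+b\,(w\Gamma(b)-1),\label{SGb}\\
w_t&=\nu\,[\,d\,w_{xx}+J(b)h-m(b)w\,],\\
h_t&=\alpha f\,[\,D(h^2)_{xx}+p-J(b)h\,],
\end{align}
\end{subequations}
where $d=\delta_w/\nu$, $D=\delta_h/(\alpha f)^2$ and
\[
\Gamma=(1+\eta b)^2(1-b/\kappa),\quad m=1-\rho b/\kappa+b(1+\eta b)^2,\quad J=\frac{b+qf}{f(b+q)}.
\]
Thus $\nu$ is the turnover rate of soil water relative to plant mortality.

Bare soil is the state $(0,p,p)$.
Its linearization is triangular, and it is stable for $p<1$.
Its spatial eigenvalues are then $\pm\sqrt{1-p}$, $\pm d^{-1/2}$ and $\pm(2Dp)^{-1/2}$, all of them real.

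We take $\eta$ small and replace $\kappa$ by a parameter $\sigma>0$ through
\begin{equation}\label{Allee}
1/\kappa=2\eta-\sigma\eta^2,\qquad\text{so that}\qquad \Gamma(b)=1+\eta^2(\sigma b-3b^2)+O(\eta^3)
\end{equation}
and $m(b)=1+b+O(\eta)$, in $C^2$ on bounded sets.
This is a weak Allee effect.
For all $b\ge0$ we have $\Gamma\le1+C\eta^2$ and $m\ge1$.
Throughout we fix
\begin{equation}\label{par}
q>0,\qquad \alpha>0,\qquad 0<f<\frac1{1+q},\qquad 0\le\rho\le1.
\end{equation}
For $p<1$ the region $0\le b\le\kappa$, $0\le w\le1/f$, $pf\le h\le p$ is invariant.
It contains all the states we consider.
The system is uniformly parabolic there, and solutions are global.

For $\eta=d=0$ the stationary soil water is $w=hR(b)$, with $R=J/(1+b)$.
By \eqref{par}, $R'(0)=(1-f)/(qf)-1>0$, and
\[
\frac1{R(b)}=f\Big(b+1+q-qf+\frac{q(1-f)(1-qf)}{b+qf}\Big)
\]
is strictly convex.
Hence $R$ increases from $R(0)=1$ to a maximum at some $b_*$ and then decreases to $0$.
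For $1/R(b_*)<P<1$ the function $g(b)=b(PR(b)-1)$ is bistable, with stable zeros $0$ and $b_+>b_*$.
The integral $\int_0^{b_+}g$ increases with $P$ and changes sign in this range.
From now on $P$ is the value at which it vanishes, so $P$ and $b_+$ depend only on $q$ and $f$.
The equation $\Theta''+g(\Theta)=0$ then has a decreasing solution that tends exponentially to $b_+$ at $-\infty$ and to $0$ at $+\infty$.

\section{Spot patterns in the SG model}

The spectrum of an $L$-periodic state on the whole line consists of the eigenvalues under the Bloch conditions $\varphi(x+L)=e^{i\gamma}\varphi(x)$, $\gamma\in\mathbb R$.
The state is \emph{diffusively spectrally stable} if this spectrum lies in $\{\re\lambda<0\}\cup\{0\}$, and near $0$ consists of one curve of simple eigenvalues with $\lambda(0)=0$ and $\re\lambda(\gamma)\le-c(1-\cos\gamma)$, $c>0$.
This implies linear stability, up to translation, on every periodic domain holding a whole number of spots.
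We write $\av{\cdot}$ for the mean over a period.

\begin{proposition}\label{prop}
Assume \eqref{par}, let $3b_+<\sigma<6b_+$, and let $\varepsilon>0$ be small.
There are $p\in(0,1)$ and $D,L>0$ such that, for all small $\eta,d>0$, system \eqref{SG} has an even, positive, $L$-periodic stationary solution $(B,W,H)$ with the following properties.
\begin{enumerate}
\item[(a)] $|B(0)-b_+|<\varepsilon$, and $B<\varepsilon$ outside a fraction $\varepsilon$ of each period.
\item[(b)] As $\eta,d\to0$ it converges uniformly to a positive limit $(B_0,W_0,H_0)$, and $\av{W_0B_0^4}/\av{W_0B_0^3}$ is within $\varepsilon$ of $b_+$.
\item[(c)] If $\nu/\eta^4$ is also small, it is diffusively spectrally stable.
\end{enumerate}
\end{proposition}

The proof is given in the Supplementary Information.
The limit pattern defines three constants,
\begin{equation}\label{const}
\cD=\frac1{\av{B_0^2}\av{B_0^{-2}}},\qquad r=\frac{3\av{W_0B_0^4}}{\av{B_0^2}},\qquad \theta=\frac{\sigma\av{W_0B_0^3}}{3\av{W_0B_0^4}}-1 .
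\end{equation}
By (b), $\theta$ is as close as we wish to $\sigma/(3b_+)-1\in(0,1)$.

With the soil water frozen at $W$, the linearizations of \eqref{SGb} at $b=B$ and at $b=0$ are
\[
\cF=\partial_x^2+W\Gamma(B)+WB\Gamma'(B)-1,\qquad \cF_{\rm bare}=\partial_x^2+W-1 .
\]
Both are $O(\eta^2)$ perturbations of $\partial_x^2+W\Gamma(B)-1$, which annihilates $B>0$ and so has principal periodic eigenvalue $0$.
By first-order perturbation theory and \eqref{Allee}, their principal eigenvalues are $-r(1-\theta)\eta^2+o(\eta^2)$ and $-r\theta\eta^2+o(\eta^2)$.
The principal eigenvalue is the top of the spectrum on the line.
Hence, for some $k>0$ and all small $\eta,d$,
\begin{equation}\label{gap}
\cF\le-4k\eta^2,\qquad \cF_{\rm bare}\le-4k\eta^2 .
\end{equation}

\section{Desertification fronts in the SG model}

Write $b=AB$, so that $A=1$ is the pattern and $A=0$ is bare ground.
Equation \eqref{SGb} becomes
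\begin{equation}\label{Aeq}
A_t=B^{-2}(B^2A_x)_x+WA\,[\Gamma(AB)-\Gamma(B)]+e/B,\qquad e=b\Gamma(b)(w-W).
\end{equation}
For bounded $A$ the bracket equals $\eta^2B(1-A)(3B(1+A)-\sigma)+O(\eta^3)$.
We will show that, in the variables $\xi=\eta x$ and $\tau=\eta^2t$, this equation averages to the Nagumo equation
\begin{equation}\label{Nag}
A_\tau=\cD A_{\xi\xi}+rA(1-A)(A-\theta).
\end{equation}
The latter has the front $\Phi(\xi-c_*\tau)$, where
\[
\Phi(\xi)=\frac1{1+\exp(-\xi\sqrt{r/2\cD})},\qquad c_*=\sqrt{2r\cD}\,\big(\theta-\tfrac12\big).
\]
The state $A=0$ invades when $\theta>1/2$.

Let $I=(X_-,X_+)$ be an interval, with $X_-=-\infty$ allowed.
Let $y_I(x)=\max(X_--x,\,x-X_+)$ be the signed distance to its boundary, negative inside.
A \emph{clearing} of $I$ is an initial state $(A_0B,W,H)$ with $A_0$ continuous, $0\le A_0\le1$, $A_0=0$ on $I$ and $A_0=1$ where $y_I\ge L$.

\begin{theorem}\label{main}
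Assume \eqref{par} and
\[
\tfrac92\,b_+<\sigma<6\,b_+ .
\]
Let $0<\varepsilon<1$, and choose $p,D,L$ by Proposition~\ref{prop} so that $1/2<\theta<1$.
There is $\eta_0>0$, and for each $\eta\in(0,\eta_0]$ there are $\nu_0,\beta,K,\ell>0$, such that the following holds for $0<d\le\eta_0$ and $0<\nu\le\nu_0$.
\begin{enumerate}
\item[(i)] Bare soil is stable and has real spatial eigenvalues, and the spot pattern is diffusively spectrally stable.
\item[(ii)] For every clearing of an interval $I$ of length at least $\ell$ there are intervals $I(t)$, with $I(0)=I$, whose finite endpoints move outward with speeds between $(1-\varepsilon)c_*\eta$ and $(1+\varepsilon)c_*\eta$. With $y=y_{I(t)}(x)$,
\begin{equation}\label{bounds}
b\le Ke^{\beta y},\qquad |b-B|+|w-W|+|h-H|\le Ke^{-\beta y}
\end{equation}
for all $x$ and all $t\ge0$. The solution converges to bare soil locally uniformly as $t\to\infty$.
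\item[(iii)] There is a solution defined for all $t\in\mathbb R$ that satisfies \eqref{bounds} with $y=x-X(t)$, where $X$ obeys the same speed bounds. It tends to bare soil as $y\to-\infty$, uniformly in $t$.
\end{enumerate}
These conclusions hold on a nonempty open set of the ten parameters of the SG model.
\end{theorem}

The solution in (iii) is a desertification front, and a transition front in the sense of \cite{BH12}.
The proof alternates two estimates.
The first advances the front over a finite time, provided that $e$ is small.
The second controls the tails for all time, and thereby keeps $e$ small.
Below, $C$ depends only on the limit pattern and the fixed parameters.
Constants $C_\eta$ may depend on $\eta$, but not on $d$, $\nu$, $I$ or time.

We use two classical facts about \eqref{Nag} \cite{FM77,Henry}.
First, if the initial datum is within a sufficiently small $\delta$ of $\Phi$ in the supremum norm, then the solution is within $C\delta e^{-\tau/C}$ of $\Phi(\xi-c_*\tau-\xi_0)$, with $|\xi_0|\le C\delta$.
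Second, the solution starting from the step function $1_{\xi>0}$ converges uniformly to a translate of the front.

Fix such a $\delta<\min(\theta,1-\theta)$, small enough that $C\delta\le\min(k,(1-p)/4)$ for the constants $C$ in the proof of Lemma~\ref{tails}.
Then fix $T$ so large that all these solutions are within $\delta/2$ of some $\Phi(\xi-\xi_1)$ at time $T$, with $|\xi_1-c_*T|\le\varepsilon c_*T$.
We also require that solutions starting within $\delta$ of the constant $0$ or $1$ be within $\delta/2$ of it at time $T$.

\begin{lemma}\label{step}
There is $Y$ such that the following holds for $\eta,d\le1/Y$.
Let $A\ge0$ be a bounded solution of \eqref{Aeq} on $[0,T/\eta^2]$ with $|e|\le\eta^3$, and let $I$ have length at least $Y/\eta$.
Suppose that at $t=0$ either $A$ is the profile $A_0$ of a clearing of $I$, or $|A-\Phi(\eta y_I)|\le\delta$. Then:
\begin{enumerate}
\item[(a)] throughout the time interval, $A\le2$, $|A-1|\le2\delta$ where $y_I\ge Y/\eta$, and $A\le2\delta$ where $y_I\le-Y/\eta$;
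\item[(b)] at $t=T/\eta^2$ we have $|A-\Phi(\eta y_{I'})|\le\delta$, where $I'$ arises from $I$ by moving each finite endpoint outward by a distance between $(1-\varepsilon)c_*T/\eta$ and $(1+\varepsilon)c_*T/\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that the claim fails along a sequence $Y\to\infty$.
The last two terms of \eqref{Aeq} are at most $C\eta^2(A+1)$, so $A$ is uniformly bounded.
In the variables $(\xi,\tau)$, it solves $B^2A_\tau=(B^2A_\xi)_\xi+O(1)$, with $B$ bounded above and below.
By the Gaussian upper bound \cite{Aronson} there is $\tau_0>0$ such that, for $\tau\le\tau_0$, the value $A(\xi,\tau)$ is within $\delta/2$ of the range of $A(\cdot,0)$ on $[\xi-1,\xi+1]$.
This gives (a) for $\tau\le\tau_0$.

Now center the coordinates at any sequence of points.
By Nash's H\"older estimate \cite{Nash}, a subsequence converges locally uniformly for $\tau>0$.
The energy estimate bounds $A_\xi$ in $L^2_{\rm loc}$.
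Test the equation with $\zeta+\eta\chi(x)\zeta_\xi$, where $\zeta(\xi,\tau)$ is smooth with compact support and $\chi$ is periodic with $\chi'=B^{-2}/\av{B^{-2}}-1$.
Since
\[
B^2\partial_\xi(\zeta+\eta\chi\zeta_\xi)=\zeta_\xi/\av{B^{-2}}+O(\eta),
\]
the limit solves \eqref{Nag}, and its initial datum is the weak limit of $B^2A(\cdot,0)/\av{B^2}$.

If the centers are endpoints of $I$, this datum is, up to reflection, the step function or within $\delta$ of $\Phi$.
The resulting shifts $\xi_1$ define $I'$.
If the $\xi$-distance from the centers to the endpoints tends to infinity, the datum is within $\delta$ of a constant $0$ or $1$, and by comparison the solution remains so.
Every limit is at most $1+\delta$.
A sequence of points at which (a) or (b) fails has a subsequence that either stays at bounded $\xi$-distance from an endpoint or moves away from both.
In each case we contradict the choice of $T$ or the bounds just found.
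\end{proof}

Put $Y_1=(Y+2c_*T)/\eta$ and $\beta=\eta^3$.

\begin{lemma}\label{tails}
Consider the solution starting from a clearing of $I(0)$.
Suppose that, on some time interval $[0,t_1]$, the endpoints of $I(t)$ move as in Theorem~\ref{main}(ii), and that with $y=y_{I(t)}$,
\begin{equation}\label{core}
A\le2,\qquad |A-1|\le2\delta\ \text{ for }y\ge Y_1,\qquad A\le2\delta\ \text{ for }y\le-Y_1 .
\end{equation}
If $\eta,d$ are small and $\nu\le\nu_0(\eta)$, then on $[0,t_1]$
\begin{equation}\label{tb}
|b-B|+|h-H|\le C_\eta e^{-\beta y},\quad |w-W|\le\nu C_\eta e^{-\beta y},\quad b\le C_\eta e^{\beta y}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Ahead of the front.}
Let $c_1=(1-\varepsilon)c_*\eta$ and $E=e^{-\beta y}+\epsilon e^{\beta c_1t}$, with $\epsilon>0$.
Then $E_t\ge\beta c_1E$, $|E_x|\le\beta E$ and $E_{xx}\le\beta^2E$.
The last inequality holds in the weak sense, because the corner at the midpoint of $I(t)$ is concave.
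The number $\mathcal M=\sup|b-B|/E$ is finite.

The function $z=h^2-H^2$ vanishes initially and solves
\[
z_t=2\alpha fh\Big[Dz_{xx}-\frac{J(b)}{h+H}\,z-(J(b)-J(B))H\Big].
\]
Since $J(b)/(h+H)\ge1/2$ and $D\beta^2\le1/4$, comparison gives $|h-H|\le C\mathcal ME$.
Next, $\omega=w-W$ vanishes initially and solves $\omega_t=\nu[d\omega_{xx}-m(b)\omega+O(\mathcal ME)]$.
Using $E_t\ge\beta c_1E$, comparison gives $|\omega|\le C\nu\mathcal ME/(\beta c_1)$.

Where $y\ge Y_1$, the difference $\varphi=b-B$ vanishes initially and solves
\[
\varphi_t=\cF\varphi+O(\delta\eta^2)\varphi+b\Gamma(b)\omega .
\]
Let $\psi$ be the principal periodic eigenfunction of $\cF$, with $1\le\psi\le C$ and $|\psi'|\le C$.
By \eqref{gap} and $\beta=\eta^3$, we have $(\partial_t-\cF-C\delta\eta^2)(\psi E)\ge k\eta^2\psi E$.
Where $y\le Y_1$ we simply have $|\varphi|\le C\le C_\eta E$.
Comparison therefore yields $\mathcal M\le C_\eta+\nu C_\eta\mathcal M$.
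For small $\nu$ we get $\mathcal M\le C_\eta$, and letting $\epsilon\to0$ gives the first two bounds in \eqref{tb}.

\emph{Behind the front.}
Here $w$ moves far from $W$, and we must show that it never permits regrowth.
We claim that every $\psi\in H^1$ supported in $\{y(\cdot,t)\le-Y_1\}$ satisfies
\begin{equation}\label{form}
\int(w-1)\psi^2\le\int\psi_x^2-2k\eta^2\int\psi^2 .
\end{equation}
Take a partition of unity with $\sum\chi_j^2=1$, $\sum\chi_j'^2\le k\eta^2$ and supports of length $C/\eta$.
By the localization formula \cite[Thm.~3.2]{CFKS}, it suffices to prove \eqref{form}, with $3k$ in place of $2k$, for $\psi$ supported in an interval of this length.

Normalize $\int\psi^2=1$ and set $Q(t)=\int w\psi^2$.
Let $t_0$ be the first time at which the interval lies in $\{y\le-Y_1\}$.
Either $t_0=0$ and $\omega=0$, or $y\ge-Y_1-C/\eta$ on the interval at time $t_0$, so that $|\omega|\le\nu C_\eta$ there.
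For small $\nu$, the bound \eqref{gap} on $\cF_{\rm bare}$ gives
\[
Q(t_0)\le1+\|\psi_x\|^2-3k\eta^2 .
\]
The source in the $w$-equation and in its stationary version is bounded, so Duhamel's formula gives $\sqrt d\,|w_x|\le C$.
For $t\ge t_0$ we have $J(b)h\le p+C\delta$ on the support of $\psi$, and $mw\ge w$. Hence
\[
Q'\le\nu\big[C\sqrt d\,\|\psi_x\|+p+C\delta-Q\big]\le\nu\big[\|\psi_x\|^2+\tfrac{1+p}2-Q\big].
\]
Since $(1+p)/2<1-3k\eta^2$, the bound on $Q(t_0)$ persists. This proves \eqref{form}.

Let $G=\chi(y)e^{-\beta y}$, where the smooth cutoff $\chi$ equals $1$ for $y\le-Y_1-1$ and $0$ for $y\ge-Y_1$, and put $u=Gb$.
Then $u=0$ initially.
Also $u\in L^2$ at each time, because $b_t\le b_{xx}+Cb$ and $b$ vanishes on $I(0)$ at $t=0$.
We have
\[
\frac12\frac{d}{dt}\int u^2=\int(GG_t+G_x^2)b^2-\int u_x^2+\int(w\Gamma(b)-1)u^2 .
\]
The first integral is at most $(C\beta\eta+\beta^2)\int u^2+C_\eta$.
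On the support of $u$ we have $w(\Gamma(b)-1)\le C\delta\eta^2$.
By \eqref{form}, the right-hand side is at most $-\frac12k\eta^2\int u^2+C_\eta$, so $\int u^2\le C_\eta$.
Finally, apply the heat kernel to $b_t\le b_{xx}+Cb$ over the last unit of time, or from $t=0$ if $t\le1$.
The Cauchy--Schwarz inequality gives $b\le C_\eta e^{\beta y}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (i) follows from Proposition~\ref{prop}.
For (ii), take $\ell=Y/\eta$ and $t_n=nT/\eta^2$.
Suppose that $I(t)$ has been defined up to $t_n$, that \eqref{core} holds up to $t_n$, and that $A(\cdot,t_n)$ satisfies the hypothesis of Lemma~\ref{step} with the interval $I(t_n)$.
This is true for $n=0$.

By Lemma~\ref{tails}, \eqref{tb} holds at time $t_n$.
Put $y_n=y_{I(t_n)}$.
On $[t_n,t_{n+1}]$ we have $b_t\le b_{xx}+Cb$ and $|\omega_t-\nu d\omega_{xx}|\le\nu C_\eta$.
Therefore
\[
b\le C_\eta\min(1,e^{\beta y_n}),\qquad |w-W|\le\nu C_\eta(1+e^{-\beta y_n})
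\]
on this time interval.
The exponentials cancel in the product, so $|e|\le\nu C_\eta\le\eta^3$ for $\nu\le\nu_0(\eta)$, independently of $n$.
Lemma~\ref{step} now provides $I(t_{n+1})$, and we interpolate the endpoints linearly in time.
They move by at most $2c_*T/\eta$, so Lemma~\ref{step}(a) gives \eqref{core} up to $t_{n+1}$.
This closes the induction, and \eqref{bounds} follows from \eqref{tb}.

Along any sequence of points with $t\to\infty$ and $y\to-\infty$, translates of the solution have a subsequence converging to a bounded entire solution with $b=0$.
Comparison with spatially constant solutions gives $h\equiv p$ and then $w\equiv p$.
This completes (ii).
For (iii), start from a clearing of a half-line.
Translate the solution by $t_n$ in time and by the multiple of $L$ nearest to $X_+(t_n)$ in space, and pass to a convergent subsequence.
The limit inherits all the bounds, and the preceding argument applies to it.

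Finally, in each limit $\eta,d\to0$ taken here and in the Supplementary Information, the parameters $q,f,\alpha,\rho,\sigma,p,D$ may be allowed to converge to their chosen values as well.
The constants $C_\eta$ are locally uniform in all parameters.
The conclusions therefore hold on an open set.
\end{proof}

The value $\sigma=9b_+/2$ is the true threshold on the time scale of the front.
For $3b_+<\sigma<9b_+/2$ the pattern of Proposition~\ref{prop} is still stable, but can be chosen with $\theta<1/2$.
Solutions of \eqref{Nag} with values in $[0,1]$ that initially equal $1$ outside a bounded set then converge uniformly to $1$ \cite{FM77}.
On bounded $\tau$-intervals we have $|e|\le\nu C_\eta$, so the limit argument of Lemma~\ref{step} applies.
It shows that a clearing of length $O(1/\eta)$ closes, to any prescribed accuracy, in a time $O(1/\eta^2)$, provided that $\eta$, $d$ and then $\nu$ are small enough.

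\section{Discussion}

The last step of desertification in the SG model can be gradual.
In the regime of Theorem~\ref{main} the rainfall is constant and the undisturbed spots are linearly stable, yet a single clearing of finite size eventually removes all of them.
No slope, heterogeneity or additional facilitation is needed.

The argument of \cite{ZUFM} concerns stationary states with several peaks, and it does not extend to moving fronts.
Our bare soil has real spatial eigenvalues, and our spots repel one another through the surface water, as \eqref{disp} below shows.
Both features match the situation described there.
The front exists because of a ratio of time scales, and at fixed $d$ the rate $\nu$ does not appear in the stationary equations at all.

Our result does not contradict the computations in \cite{ZUFM}, which use $\nu=8$ and a weak infiltration contrast outside \eqref{par}.
The regime we treat is asymptotic.
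The front spans many spots, and it is slow because $\cD$ is small when the gaps are nearly empty.
We have not estimated how far the regime extends toward measured parameter values.
We also make no claim about the Lefever--Lejeune model, about spots in two dimensions, or about exact space--time periodicity of the front.
The mechanism suggests looking for such fronts where plants depend on a slowly renewed water store, and where their persistence depends on dispersal from neighboring patches.

\section{Supplementary Information}

Here we prove Proposition~\ref{prop}.
The reduction to interface modes follows the approach used for layered and mesa patterns in two-component systems \cite{NF87,KWW07}.
Formula \eqref{disp} is an analogue of the expansion in \cite{SS01b} for long-wavelength patterns.
We derive the estimates directly, because they must hold as $\nu\to0$.

In the first two subsections $\eta=d=0$, and we drop the subscript $0$ from the pattern.
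For large $l$ we set
\[
a=(\log l)^2,\qquad L=al,\qquad D=l^2/(2P).
\]
Norms are taken on the cell $\Omega=(-L/2,L/2)$, with $\|\cdot\|$ and $(\cdot,\cdot)$ referring to $L^2$.
Constants $c,C>0$ are independent of $l$, and $o(1)$ refers to $l\to\infty$.
We write $O_*(\epsilon)$ for a quantity bounded by $Ca^C\epsilon$.
Note that $e^{-ca}$ is smaller than every power of $1/l$.

\subsection{Construction of the limit pattern}

Let $b^0$ and $\chi^0$ be the functions $\Theta(|x|-a)$ and $\Theta'(|x|-a)$, smoothed near $0$ and $\pm L/2$ to even periodic functions.
Then $(b^0)''+g(b^0)$ and $(\partial_x^2+g'(b^0))\chi^0$ are $O(e^{-ca})$ in $L^2$.

On the line, $\partial_x^2+g'(\Theta)$ has negative essential spectrum, and its top eigenvalue is the simple eigenvalue $0$ with eigenfunction $\Theta'$.
Subtracting $Z(\Theta)$ makes it strictly negative, for any continuous $Z\ge0$ that is not identically zero on $(0,b_+)$.
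Away from $x=\pm a$ we have $g'(b^0)\le-c$.
Localizing on the scale $a$, at a cost $O(a^{-2})$, we obtain two estimates.
They hold for any $\cL=\partial_x^2+V$ with $\sup|V-g'(b^0)|=o(1)$ and any real Bloch parameter:
\begin{align}
-(\varphi,\cL\varphi)&\ge c\|\varphi\|_{H^1}^2-C\sum_\pm|(\Theta'(\pm x-a),\varphi)|^2,\label{co1}\\
-(\varphi,\cL\varphi)+\int Z(b^0)|\varphi|^2&\ge c_Z\|\varphi\|^2 .\label{co2}
\end{align}

We seek an even periodic solution of
\[
B''+B(HR(B)-1)=0,\qquad D(H^2)''+p-J(B)H=0
\]
in the form $B=b^0+\psi$, $H^2=p^2+z$, with $\psi\perp\chi^0$ and $p$ unknown.
We work in the ball where $\|\psi\|_{H^2}$, $|p-P|$ and $\|z\|_\infty$ are at most $l^{-3/4}$.
The second equation reads
\[
z=-2P(1-l^2\partial_x^2)^{-1}\big[(J(B)-1)H+H-p-z/(2P)\big].
\]
The kernel of $(1-l^2\partial_x^2)^{-1}$ has integral $1$, supremum $O(1/l)$ and $L^2$ norm $O(l^{-1/2})$.
Moreover, $\|J(b^0)-1\|_{L^1}=O(a)$ and $H-p-z/(2P)=O(l^{-3/2})$.
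The contraction principle gives $z=O(a/l)$, with Lipschitz constant $O(l^{-1/2})$ as a function of $(\psi,p)$.

The first equation now takes the form
\[
(\partial_x^2+g'(b^0))\psi+(p-P)\,b^0R(b^0)=F(\psi,p).
\]
Here $F$ collects the residual of $b^0$, the term $-(H-p)BR(B)$ and quadratic terms.
In $L^2$ it has size $O_*(1/l)$ and Lipschitz constant $O_*(l^{-1/2})$.
Pairing with $\chi^0$ controls $p-P$, since $(\chi^0,b^0R(b^0))\to-2\int_0^{b_+}bR(b)\,db\ne0$, and \eqref{co1} then controls $\psi$.
So the left side, which is Fredholm of index zero, has an inverse of norm $O(\sqrt a)$.
A second contraction gives a solution with
\begin{equation}\label{close}
\|B-b^0\|_{H^2}+\|H-P\|_\infty+|p-P|=O_*(1/l).
\end{equation}
In particular $p<1$.

Set $W=HR(B)$.
For a fixed large $x_0$ we have $B>0$ on $|x|\le a+x_0$, and $W-1\le-c$ on the rest of the cell.
The maximum principle gives $B>0$ everywhere, and
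\begin{equation}\label{decay}
B+|B'|+|B''|\le Ce^{-c(|x|-a)}\qquad(a\le|x|\le L/2).
\end{equation}
For large $l$, \eqref{close} and \eqref{decay} give the properties of the limit pattern required in Proposition~\ref{prop}(a) and (b).

\subsection{Spectrum in the limit of slow soil water}

For general parameters, write an eigenvalue as $\lambda=\nu\Lambda$ and its eigenfunction as $(\varphi,\omega,\zeta)$.
The eigenvalue problem is
\begin{subequations}\label{evp}
\begin{align}
0&=(\cF-\nu\Lambda)\varphi+B\Gamma(B)\omega,\label{evpa}\\
(\Lambda+m(B)-d\partial_x^2)\omega&=(J'(B)H-m'(B)W)\varphi+J(B)\zeta,\label{evpb}\\
\nu\Lambda\zeta/(\alpha f)&=2D(H\zeta)''-J(B)\zeta-J'(B)H\varphi.\label{evpc}
\end{align}
\end{subequations}
Solving the last two equations for $\zeta$ and $\omega$ turns the first into $\cT(\Lambda,\gamma)\varphi=0$.
For $\eta=d=\nu=0$, with $m=1+B$ and $M=BHR'(B)$, this operator is
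\begin{gather*}
\cT_0(\Lambda,\gamma)=\cL-\frac{\Lambda M}{\Lambda+m}-N_\gamma,\qquad \cL=\partial_x^2+W-1+M,\\
N_\gamma\varphi=\frac{PBJ(B)}{H(\Lambda+m)}\,G_\gamma\big(J'(B)H\varphi\big),\qquad G_\gamma=\big(-l^2\partial_x^2+PJ(B)/H\big)^{-1}.
\end{gather*}
We allow complex $\gamma$ with $|\im\gamma|\le1$, and take $\re\Lambda\ge-1/2$.

\paragraph{The surface-water kernel.}
Let $u_+$ be the positive Floquet solution of $l^2u''=(PJ(B)/H)u$ that decays at $+\infty$, with $u_+(0)=1$.
Write $u_+(x+L)=su_+(x)$ and $u_-(x)=u_+(-x)$.
The positive periodic function $v=-lu_+'/u_+$ solves $lv'=v^2-PJ(B)/H$. Hence
\[
|v(x)-1|\le\frac1l\int_x^\infty e^{-(x'-x)/l}\,\big|PJ(B)/H-1\big|\,dx'=O_*(1/l).
\]
Thus $u_\pm=(1+o(1))e^{\mp x/l}$ on $\Omega$, and $s=(1+o(1))e^{-a}$.
Summing the whole-line Green function over periods gives, for $x,x'\in\Omega$,
\begin{multline}\label{green}
2v(0)l\,G_\gamma(x,x')=u_+(\max(x,x'))\,u_-(\min(x,x'))\\
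+S_\gamma\,u_-(x)u_+(x')+S_{-\gamma}\,u_+(x)u_-(x'),
\end{multline}
where $S_\gamma=se^{i\gamma}/(1-se^{i\gamma})$.
So $|G_\gamma|\le C/l$, and $G_0=(1+o(1))/(2l)$ for $|x|,|x'|\le2a$.
Also $|G_\gamma-G_0|\le Cs\,e^{(|x|+|x'|)/l}/l$.
With \eqref{decay} we obtain
\begin{equation}\label{Nb}
\begin{gathered}
\|N_\gamma\varphi\|=O_*(1/l)\|\varphi\|_{L^1},\qquad \|(1+\Lambda)N_\gamma\|=O_*(l^{-1/2}),\\
\|N_\gamma-N_0\|=O_*(s^{1/2}).
\end{gathered}
\end{equation}

\paragraph{Small $\Lambda$ and $\gamma=0$.}
Even and odd functions decouple.
Let $\chi_o$ and $\chi_e$ be $-B'$ and $-\varsigma B'$, normalized in $L^2$.
Here $\varsigma$ is a smooth odd periodic cutoff equal to $1$ on $[1,L/2-1]$.
Differentiating the equation for $B$ gives $\cL B'=-H'BR(B)$, and the equation for $H$ gives $|H'|\le C|x|/l^2$.
The potential of $\cL$ is at most $-c$ for $|x|\le a-x_0$.
By the maximum principle, $B'$ is $O_*(l^{-2})$ for $|x|\le2$, and then so are $B'''$ and $B''$.
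Hence $\|\cL\chi\|=O_*(l^{-2})$ for $\chi=\chi_e,\chi_o$.

Let $\Pi$ be the projection onto $\chi^\perp$ in the corresponding parity class, and write $\cT_0=\cT_0(\Lambda,0)$.
By \eqref{co1} and \eqref{Nb}, $\Pi\cT_0\Pi$ has a uniformly bounded inverse from $L^2$ to $H^2$ for $|\Lambda|\le\Lambda_0$.
Here $\Lambda_0\le1/2$ is small and independent of $l$.
The equation $\cT_0(\mathsf c\chi+\varphi_\perp)=F$ is then equivalent to
\begin{equation}\label{LS}
\varphi_\perp=(\Pi\cT_0\Pi)^{-1}\Pi(F-\mathsf c\,\cT_0\chi),\qquad \Delta(\Lambda)\,\mathsf c=(\psi_\Lambda,F),
\end{equation}
where $\psi_\Lambda=\chi-(\Pi\cT_0^*\Pi)^{-1}\Pi\cT_0^*\chi$ and $\Delta=(\psi_\Lambda,\cT_0\chi)$.
We have
\[
\|\cT_0\chi\|\le C|\Lambda|+O_*(1/l),\qquad \|\psi_\Lambda-\chi\|\le C|\Lambda|+O_*(l^{-1/2}).
\]

The coefficient of $-\Lambda$ in $\Delta$ is governed by
\[
\mu=\frac1{\int\Theta'^2}\int\frac{M_\infty\Theta'^2}{1+\Theta},\qquad M_\infty=P\Theta R'(\Theta).
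\]
This number is positive.
Indeed, $M_\infty$ has the sign of $b_*-\Theta$, so $M_\infty/(1+\Theta)\ge M_\infty/(1+b_*)$.
The operator $\partial_x^2+PR(\Theta)-1$ annihilates $\Theta$ and maps $\Theta'$ to $-M_\infty\Theta'$.
Hence $\int M_\infty\Theta'^2=\int\Theta^2\big((\Theta'/\Theta)'\big)^2>0$.

In the even class, \eqref{green} gives $(\chi_e,N_0\chi_e)=(n+o(1)+O(|\Lambda|))/l$.
The constant $n$ is a positive multiple of $(J(b_+)-1)\int_0^{b_+}bR(b)\,db$.
In the odd class, translation invariance gives $\cT_0(0,0)\chi_o=0$, and so $\|\cT_0\chi_o\|\le C|\Lambda|$.
Therefore
\begin{align*}
\Delta_e(\Lambda)&=-\mu\Lambda-n/l+(o(1)+O(|\Lambda|))(|\Lambda|+1/l),\\
\Delta_o(\Lambda)&=-\mu\Lambda\,(1+o(1)+O(|\Lambda|)).
\end{align*}
Fix $\Lambda_0$ small enough, and let $\mathcal U=\{|\Lambda|\le\Lambda_0,\ \re\Lambda\ge-l^{-2}\}$.
For large $l$ we have $|\Delta_e|\ge c/l$ and $|\Delta_o|\ge c|\Lambda|$ on $\mathcal U$.
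So $\Lambda=0$ is the only root of $\cT_0(\cdot,0)$ in $\mathcal U$, and it is simple and odd.

\paragraph{Small $\Lambda$ and general $\gamma$.}
Suppose that $\cT_0(\Lambda,\gamma)\varphi=0$, with $\Lambda\in\mathcal U$ and $\sup_\Omega|\varphi|=1$.
Then $|N_\gamma\varphi|\le CaB$.
Between the spots, Kato's inequality gives $|\varphi|''\ge c|\varphi|-CaB$.
Hence $\varphi$ and $\varphi'$ satisfy the bound \eqref{decay}, with an extra factor $a$ and a smaller $c$.
Cutting $\varphi$ off near $\pm L/2$ gives a periodic function $\tilde\varphi$ with $\|\tilde\varphi\|_{H^2}\ge c$ and
\[
\cT_0(\Lambda,0)\tilde\varphi=F=(N_\gamma-N_0)\tilde\varphi+O(e^{-cL}),\qquad \|F\|=O_*(s/l).
\]
Applying \eqref{LS} in both classes gives $\|\tilde\varphi-\mathsf c\chi_o\|_{H^2}=O_*(s)$ and $|\mathsf c\Lambda|=O_*(s/l)$.
Thus $|\mathsf c|\ge c$ and $\Lambda=O_*(s/l)$.
Inserting this into the odd equation in \eqref{LS} and using \eqref{Nb}, we find
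\[
\Delta_o'(0)\Lambda=(\psi_0,(N_\gamma-N_0)\chi_o)+O_*(s^{3/2}),
\]
where $N_\gamma$ and $N_0$ are now evaluated at $\Lambda=0$.

Both $\psi_0$ and $\chi_o$ are odd, so only the odd part $U=(u_--u_+)/2$ of $u_\pm$ contributes.
By \eqref{green}, the inner product equals $I_1I_2\,s(1-\cos\gamma)/(v(0)l)+O(s^2)$, where
\[
I_1=\int\psi_0\,\frac{PBR(B)}H\,U,\qquad I_2=\int J'(B)H\chi_o\,U .
\]
We have $U=(1+o(1))x/l$ for $|x|\le2a$, and $\|\psi_0-\chi_o\|=O_*(l^{-1/2})$.
The function $\chi_o$ concentrates at $\pm a$, with the sign of $x$.
So $I_1,I_2\ge ca/l$, and
\begin{equation}\label{disp}
\Lambda=-K_l(1-\cos\gamma)+O_*(s^{3/2}),\qquad K_l\ge c\,s\,l^{-3}.
\end{equation}

After conjugation by $e^{i\gamma x/L}$, $\cT_0$ is an analytic family of Fredholm operators of index zero.
By \eqref{disp} it is invertible on the circle $|\Lambda|=l^{-2}$.
By the operator version of Rouch\'e's theorem \cite{GS71}, the number of roots inside this circle, counted with multiplicity, does not depend on $\gamma$.
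So there is exactly one root $\Lambda(\gamma)$ in $\mathcal U$.
It is analytic and $2\pi$-periodic, it is even by reflection symmetry, and $\Lambda(0)=0$.

The remainder in \eqref{disp}, divided by $1-\cos\gamma$, is therefore analytic in the strip.
By the maximum modulus principle it is still $O_*(s^{3/2})$, which is $o(K_l)$.
Consequently
\begin{equation}\label{crit}
\re\frac{\Lambda(\gamma)}{1-\cos\gamma}\le-\frac{K_l}2\qquad(\gamma\in\mathbb R).
\end{equation}

\paragraph{Larger $\Lambda$.}
Let $\gamma$ be real, $\re\Lambda\ge0$ and $|\Lambda|\ge\Lambda_0$, and put $m_*=1+b_*$.
We use the identity
\[
\frac{m(\Lambda+m_*)}{\Lambda+m}=m_*+(B-b_*)\frac\Lambda{\Lambda+m}.
\]
Here $\re[\Lambda/(\Lambda+m)]\ge c$ and $M(B-b_*)=-|M||B-b_*|$.
Apply \eqref{co2} with $Z(b)$ a multiple of $b|R'(b)||b-b_*|$, and use \eqref{Nb}.
For large $l$ this gives
\begin{equation}\label{energy}
m_*(\varphi,(\cL-M)\varphi)+\re\Big[(\Lambda+m_*)\Big(\varphi,\frac{mM}{\Lambda+m}\varphi-N_\gamma\varphi\Big)\Big]\le-c\|\varphi\|^2 .
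\end{equation}
This inequality is what excludes oscillatory instabilities.

\subsection{Persistence and stability in the full model}

We now fix a large $l$.
Constants may depend on it, and $o(1)$ refers to $\eta,d,\nu/\eta^4\to0$.

To continue the pattern, eliminate $W=(m(B)-d\partial_x^2)^{-1}(J(B)H)$.
This resolvent is uniformly bounded on continuous periodic functions, and it converges strongly to $1/m(B)$ as $d\to0$.
Since $C^2$ embeds compactly in $C^0$, the remaining equations for even $(B,H)\in C^2\times C^2$ and their derivatives are continuous in the parameters at $\eta=d=0$.
The linearization there is invertible, because $\Delta_e(0)\ne0$.
The implicit function theorem gives the pattern and parts (a) and (b) of Proposition~\ref{prop}.
Hence \eqref{gap} holds.

For $\re\Lambda\ge0$, real $\gamma$ and $F\in H^1$ we have
\begin{equation}\label{res}
\Big\|(\Lambda+m-d\partial_x^2)^{-1}F-\frac F{\Lambda+m}\Big\|\le\frac{C\sqrt d}{1+|\Lambda|}\,\|F\|_{H^1}.
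\end{equation}
To see this, note that the difference $u$ solves $(\Lambda+m-d\partial_x^2)u=d\,(F/(\Lambda+m))''$, and test with $u$.
The same estimate holds for $\Lambda\in\mathcal U$ and $|\im\gamma|\le1$.

It follows that $\cT\to\cT_0$ in the norm of operators from $H^2$ to $L^2$, uniformly for $\Lambda\in\mathcal U$ and $|\im\gamma|\le1$.
So $\cT$ also has exactly one root in $\mathcal U$.
This root is simple and analytic, and it converges to $\Lambda(\gamma)$ uniformly on the strip.
It is even and periodic in $\gamma$, and it vanishes at $\gamma=0$ by translation invariance.
Dividing by $1-\cos\gamma$ as before, we see that \eqref{crit} persists with $K_l/4$ in place of $K_l/2$.

It remains to exclude eigenvalues with real $\gamma$, $\re\Lambda\ge0$ and $|\Lambda|\ge\Lambda_0$.
For such an eigenvalue, \eqref{evpc} and \eqref{evpb} give $\|\zeta\|_{H^1}\le C\|\varphi\|$ and $\|\omega\|\le C\|\varphi\|/(1+|\Lambda|)$.
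Equation \eqref{evpa} and the bound \eqref{gap} then give $|\Lambda|\le C/\eta^2$ and $\|\varphi\|_{H^1}\le C\|\varphi\|$.
In particular $\nu|\Lambda|^2=o(1)$.

Pair \eqref{evpa} with $\varphi$, multiply by $\Lambda+m_*$ and take the real part.
Since $\cF\le0$ and $\re\Lambda\ge0$,
\[
0\le m_*(\varphi,\cF\varphi)+\nu|\Lambda|^2\|\varphi\|^2+\re\big[(\Lambda+m_*)(\varphi,B\Gamma(B)\omega)\big].
\]
By \eqref{res} and the convergence of the coefficients, the right side differs from the left side of \eqref{energy} by $o(1)\|\varphi\|^2$.
Hence $\varphi=0$, and then $\zeta=\omega=0$.
This proves part (c) and completes the proof of Proposition~\ref{prop}. \qed

\end{document}
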